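\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\gdiv}{\ominus}
\newcommand{\cout}{c_{\mathrm{out}}}
\newcommand{\II}{\mathrm{II}}

\title{Generating sets are characterized by their Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui and Karasev proved that, for a generating set $K\subset\R^n$, the Carath\'eodory number for $K$-strong convexity drops to $n$ outside the ordinary convex hull. We show that this property characterizes generating sets among all convex bodies. We also find all bodies with Carath\'eodory number $n$, and hence the Carath\'eodory number of every generating set. For smooth bodies the number equals $n+1$ exactly when the body is generating, and for bodies of class $C^2$ it is infinite otherwise.
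\end{abstract}

\maketitle

\section{Introduction}

Strong convexity, also called ball convexity, arises when the halfspaces of ordinary convexity are replaced by the translates of a fixed convex body $K\subset\R^n$. Polovinkin and Balashov \cite{pol1996,balashov2000} showed that much of the classical theory survives if $K$ is a so-called generating set. In this paper we find out to what extent Carath\'eodory-type theorems force this assumption. We begin with the definitions. Throughout, $n\ge 2$, convex bodies have non-empty interior, and
\[
K\gdiv T=\bigcap_{t\in T}(K-t).
\]

\begin{definition}
A convex body $K$ is a \emph{generating set} if for every non-empty $T$ with $K\gdiv T\ne\emptyset$ there is a convex compactum $B$ such that $(K\gdiv T)+B=K$.
\end{definition}

Examples are Euclidean balls, simplices, all planar convex bodies, and Cartesian products of generating sets.

\begin{definition}
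Let $X$ be a set that fits into a translate of $K$. Its \emph{$K$-strongly convex hull} $\conv_K X=K\gdiv(K\gdiv X)$ is the intersection of all translates of $K$ containing $X$.
\end{definition}

\begin{definition}
The \emph{Carath\'eodory number} $c(K)$ is the least $m$ with the following property: whenever $X$ is finite and $p\in\conv_K X$, there is $X'\subseteq X$ with $|X'|\le m$ and $p\in\conv_K X'$. The \emph{outer Carath\'eodory number} $\cout(K)\le c(K)$ is defined in the same way, considering only points $p\notin\conv X$. Both numbers may be infinite.
\end{definition}

Karasev \cite{kar2001car} proved that $c(K)\le n+1$ for generating sets; see \cite{holmsenkar2017} for a proof in English. Bui and Karasev \cite[Theorems 1.5, 1.6 and 1.8]{buikar} then obtained three results that we use:
\begin{enumerate}
\item[(A)] if $K$ is generating, then $\cout(K)\le n$;
\item[(B)] if $K$ is a product of two generating sets of positive dimension, then $c(K)=n$;
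\item[(C)] $c(K)\ge n$ for every convex body $K$.
\end{enumerate}
Our main result turns (A) into an equivalence. No smoothness, strict convexity or symmetry is assumed.

\begin{theorem}
\label{theorem:main}
A convex body $K\subset\R^n$ is a generating set if and only if
\[
\conv_K X\setminus\conv X\subseteq\bigcup_{X'\subseteq X,\ |X'|\le n}\conv_K X'
\]
for every finite $X$ that fits into a translate of $K$, that is, if and only if $\cout(K)\le n$.
\end{theorem}

Next we show that the products in (B) are the only cases of equality in (C).

\begin{theorem}
\label{theorem:product}
A convex body $K\subset\R^n$ has $c(K)=n$ if and only if it is affinely equivalent to a product of two generating sets of positive dimension. Every other generating set has $c(K)=n+1$.
\end{theorem}

The planar case is due to L\'angi, Nasz\'odi and Talata \cite[Theorem 7]{langi2013}. Bui \cite[Section 2]{bui2025} posed the problem of deciding which generating polytopes have Carath\'eodory number $n$ and which have $n+1$. Theorem \ref{theorem:product} solves it.

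Particular bodies with large or infinite Carath\'eodory number were constructed in \cite{langi2013,holmsenkar2017,buikar}. Holmsen and Karasev \cite[Section 5]{holmsenkar2017} asked whether the generating property is equivalent to $c(K)=n+1$, and whether it is equivalent to $c(K)<\infty$. Some regularity is needed for either equivalence, since a square pyramid in $\R^3$ is not generating and has Carath\'eodory number $4$ (see \cite{bui2025}). We answer the first question affirmatively for all \emph{smooth} bodies, those with a unique supporting hyperplane at each boundary point, and the second for all bodies of class $C^2$.

\begin{theorem}
\label{theorem:smooth}
Let $K\subset\R^n$ be a smooth convex body. If $K$ is generating, then $c(K)=n+1$. Otherwise $c(K)\ge\cout(K)\ge n+2$.
\end{theorem}

\begin{theorem}
\label{theorem:dichotomy}
Let $K\subset\R^n$, $n\ge3$, be a convex body with boundary of class $C^2$. If $\cout(K)<\infty$, then $K$ is generating and its Gauss curvature is positive everywhere. Thus $c(K)$ is either $n+1$ or infinite.
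\end{theorem}

For instance, the unit ball of $\ell_p^n$ has infinite Carath\'eodory number when $2<p<\infty$ and $n\ge3$. We do not know whether the last conclusion of Theorem \ref{theorem:dichotomy} holds for all smooth bodies. It fails for strictly convex bodies, as we show in Section \ref{section:lens}.

Section \ref{section:lemmas} contains the tools, and the following sections prove the theorems in order.

\begin{remark}
For very small point sets, strong convexity resembles the $H$-convexity defined by the normals of $K$. Its Carath\'eodory number was studied by Boltyanski and Martini \cite{bm2001}, and Bui \cite{bui2025} used the resemblance to bound $c(K)$ from below. We follow this idea, but add one distant point to the small set in order to detect the generating property. Pairs of crossing cones of normals, as in Lemma \ref{lemma:ray}, appear for polytopes in the work of McMullen, Schneider and Shephard \cite{mss1974} and of Bui \cite{bui2022}. A criterion for a smooth strictly convex set to be generating was given by Ivanov \cite{ivanov2007}. The convexity condition behind Lemma \ref{lemma:criterion} is analogous to the geometric form of the Ma--Trudinger--Wang condition in optimal transport \cite{lt2020}.
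\end{remark}

\section{Three lemmas about normals}
\label{section:lemmas}

We write $h_A$ for the support function of $A$ and $F(A,u)$ for the face of $A$ with outer normal $u$. Normals are non-zero vectors of any length, and a set of normals is called closed if it is closed in $\R^n\setminus\{0\}$. A boundary point with a unique supporting hyperplane is \emph{regular}, and so are the outer normals at it. Let $H$ be the closure of the set of regular normals of $K$.

We use two standard facts about a convex body $A$; they follow from \cite[Theorems 25.5 and 25.6]{rock1970}.
\begin{enumerate}
\item[(F1)] $F(A,u)$ is a single point for almost all $u$.
\item[(F2)] The normal cone at $a\in\partial A$ is the positive hull of the limits of unit normals at regular points tending to $a$.
\end{enumerate}
By (F2), the set $H$ positively spans $\R^n$, and $K$ is defined by the inequalities $q\cdot x\le h_K(q)$, $q\in H$. If a convex body $A$ is an intersection of finitely many translates of $K$, then every regular point of $A$ is a regular point of one of these translates, with the same normal. So the normal cones of such an $A$ are also generated by vectors of $H$.

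For $y\in\R^n$ put
\begin{align*}
C_y&=\{u\ne0 : F(K,u)\cap(K-y)\ne\emptyset\},\\
V_y&=\{v : v\text{ is a normal of $K$ at a regular point $a$ with }a+y\in\inte K\}.
\end{align*}
The set $C_y$ is closed and contains $V_y$, and $v\cdot y<0$ for $v\in V_y$. If $V_y\neq\emptyset$, then $A=K\cap(K-y)$ has non-empty interior, and
\begin{equation}
\label{equation:contact}
C_y=\{u\ne 0: h_A(u)=h_K(u)\}.
\end{equation}

For vectors $w,v_1,\dots,v_m$ on all of which some linear functional is positive, define the \emph{core} of $(w;v_1,\dots,v_m)$ to be the cone
\[
\bigcap_{j=1}^m\pos\bigl(\{w\}\cup\{v_i:i\ne j\}\bigr).
\]

\begin{lemma}
\label{lemma:core}
\begin{enumerate}
\item[(i)] If $v_1,\dots,v_m\in H$ and the core is disjoint from $H$, then $\cout(K)\ge m$.
\item[(ii)] If $v_1,\dots,v_m\in V_y$, $w\in H$, $w\cdot y<0$, and the core is disjoint from $C_y$, then $\cout(K)\ge m+1$.
\end{enumerate}
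\end{lemma}

\begin{proof}
Put $G=H$ and $Y=\emptyset$ in case (i), and $G=C_y$ and $Y=\{y\}$ in case (ii). Every $u\in G$ lies outside one of the $m$ closed pointed cones defining the core, say the $j$th. By separation there is $z$ with $u\cdot z>0$ and
\begin{equation}
\label{equation:label}
w\cdot z<0,\qquad v_i\cdot z<0\quad\text{for all } i\ne j.
\end{equation}
The unit vectors of $G$ form a compact set. Hence there is a finite set $Z=Z_1\sqcup\dots\sqcup Z_m$ such that the points of $Z_j$ satisfy \eqref{equation:label} and every $u\in G$ is positive on some point of $Z$. Take $X=Y\cup\epsilon Z$ with a small $\epsilon>0$. Since $w$ is negative on $X$, we have $0\notin\conv X$.

For small $\epsilon$ the convex set $K\gdiv X$ meets $\inte K$. It does not meet $\partial K$: a point $a\in\partial K$ with $a+X\subseteq K$ would have a normal $u\in G$, and $u$ would be non-positive on $Z$. Therefore $\emptyset\neq K\gdiv X\subseteq K$, which means that $0\in\conv_K X$.

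If $v$ is a normal at a regular point $a$ and $v\cdot z<0$, then $a+\epsilon z\in\inte K$ for small $\epsilon$. Apply this to $v_j$, replaced in case (i) by a nearby regular normal. For $X'=X\setminus\epsilon Z_j$ we get a point $a\in\partial K$ with $a+X'\subset\inte K$. Then $K\gdiv X'$ contains a neighborhood of $a$, so $0\notin\conv_K X'$. In case (ii), a regular normal close to $w$ shows in the same way that $0\notin\conv_K(\epsilon Z)$. Thus a subset of $X$ whose hull contains $0$ must contain $Y$ and meet each of the disjoint sets $\epsilon Z_1,\dots,\epsilon Z_m$.
\end{proof}

\begin{lemma}
\label{lemma:ray}
Let $w\ne0$. In each of the following cases the core of $(w;v_1,\dots,v_m)$ is defined and equals the ray $\pos\{w\}$.
\begin{enumerate}
\item[(i)] The $v_i$ form a basis, so that $m=n$, and $w\in\pos\{v_1,\dots,v_n\}$.
\item[(ii)] The $v_i$ are split into three linearly independent families $U_1,U_2,U_3$ such that
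\[
\lin U_1\cap\lin U_2=\R w,\qquad w\in\relint\pos U_1\cap\relint\pos U_2,
\]
and $\lin U_3$ is a complement to $\lin U_1+\lin U_2$, so that $m=n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), take functionals on $\lin U_1$ and $\lin U_2$ that are positive on $U_1$ and $U_2$, and scale them to agree at $w$. They have a common extension that is positive on $U_3$.

The quotient $\R^n/\R w$ is the direct sum of the spans of the images of $U_1,U_2,U_3$. The image of $U_3$ is independent. Each of the other two images has exactly one linear dependence up to scaling, and its coefficients are positive. So in each summand a vector has at most one representation whose coefficients are non-negative and not all positive. For a vector in the image of the core, any prescribed coefficient vanishes in this representation. Hence the core lies in $\R w$, and it does not contain $-w$.

Case (i) is the same argument without $U_2$, where $U_1$ consists of the $v_i$ that occur in the expansion of $w$.
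\end{proof}

\begin{lemma}
\label{lemma:criterion}
If $K$ is not generating, then there are $y\in\R^n$, a basis $U\subset V_y$ of $\R^n$, and a non-zero vector $u\in\pos U$ with $u\notin C_y$.
\end{lemma}

\begin{proof}
By the Blaschke selection theorem, a limit of Minkowski summands of $K$ is a summand. Every non-empty intersection of translates of $K$ is a limit of finite intersections. Further, a non-empty $K\gdiv T$ is the limit, as $\lambda\uparrow1$, of the sets $K\gdiv\lambda T\supseteq\lambda(K\gdiv T)+(1-\lambda)K$. So there is a finite $T$ for which $A=K\gdiv T$ has non-empty interior and is not a summand of $K$.

Put $B=K\gdiv A$, so that $A+B\subsetneq K$. By (F1) there is $u$ with
\[
h_A(u)+h_B(u)<h_K(u),\qquad F(A,u)=\{a\},\qquad F(K,u)=\{p\}.
\]
Then $p-a\notin B$, that is, $A+p-a\not\subseteq K$. Choose $y$ with $a+y\in\inte A$ and $p+y\notin K$. The latter condition gives $u\notin C_y$.

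If $u'$ is close to $u$, then $u'$ is a normal of $A$ at a point $a'$ with $a'+y\in\inte A$. Let $b$ be a regular point of $A$ close to $a'$. For some $t\in T$ the point $b+t$ is a regular point of $K$, and $b+t+y\in\inte K$. So the normals at $b$ belong to $V_y$. By (F2), $u'$ lies in the closure of the convex cone $\pos V_y$. Hence $u\in\inte\pos V_y$. Express $u$ as a positive combination of independent vectors of $V_y$, and complete these to a basis $U\subset V_y$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main} about the characterization of generating sets}

One direction is (A). For the other, let $K$ be non-generating and take $y,U,u$ from Lemma \ref{lemma:criterion}. We must show that $\cout(K)\ge n+1$.

Let $A=K\cap(K-y)$ and $a\in F(A,u)$. There is a linearly independent set $U'\subset H$ of normals of $A$ at $a$ with $u\in\pos U'$. The function $h_A$ is linear on $\pos U'$. Write $u=w_1+\dots+w_k$, where the $w_i$ are non-zero vectors on extreme rays of the pointed polyhedral cone $\pos U\cap\pos U'$. If all the $w_i$ belonged to $C_y$, then \eqref{equation:contact} would give
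\[
h_A(u)=\sum_i h_A(w_i)=\sum_i h_K(w_i)\ge h_K(u),
\]
and so $u\in C_y$. Therefore one of them, call it $w$, is not in $C_y$.

Suppose first that $w\in H$. Since $w\in\pos U$, we have $w\cdot y<0$. By Lemma \ref{lemma:ray}(i), the core of $(w;U)$ is the ray through $w$, which misses $C_y$. Lemma \ref{lemma:core}(ii) gives $\cout(K)\ge n+1$.

Now suppose that $w\notin H$. Let $U_1\subseteq U$ and $U_2\subseteq U'$ consist of the vectors having positive coefficients in the two expansions of $w$. If $e\in\lin U_1\cap\lin U_2$, then $w\pm\epsilon e\in\pos U\cap\pos U'$ for small $\epsilon$, and $e\in\R w$ by extremality. Since $H$ spans $\R^n$, we can choose $U_3\subset H$ as in Lemma \ref{lemma:ray}(ii). We obtain $n+1$ vectors of $H$ whose core is the ray through $w$, which misses $H$. Lemma \ref{lemma:core}(i) gives $\cout(K)\ge n+1$. \qed

\section{Proof of Theorem \ref{theorem:product} about the bodies with Carath\'eodory number $n$}

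A finite family of non-zero vectors is a \emph{positive circuit} if, up to scaling, it has exactly one linear dependence, and all coefficients of this dependence are positive. Such a family has between $2$ and $n+1$ members. The theorem rests on the following splitting property.

\begin{lemma}
\label{lemma:split}
Suppose that $K$ is generating and $H$ contains no positive circuit of $n+1$ vectors. Then $K$ is affinely equivalent to a product of two convex bodies of positive dimension.
\end{lemma}

\begin{proof}
Since $H$ positively spans $\R^n$, it contains positive circuits. Let $P=\{p_0,\dots,p_k\}$ be a largest one, so $1\le k<n$. Put $L=\lin P$ and $E=L^\perp$, and write $q_E$ for the orthogonal projection of $q$ to $E$. Call $\ell\in L$ a \emph{circuit sum} if $\ell=\sum_{q\in Q}\alpha_q q$, where $\alpha_q>0$, $Q\subset H\setminus L$, and the vectors $q_E$, $q\in Q$, form a positive circuit.

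\smallskip
\emph{Step 1: no $p_i$ is a limit of circuit sums.} The cone $-\relint\pos(P\setminus\{p_i\})$ is a neighborhood of $p_i$ in $L$. If it contained a circuit sum, then the corresponding family $Q\cup(P\setminus\{p_i\})$ would be a positive circuit of at least $k+2$ vectors.

\smallskip
\emph{Step 2: we may assume that the $p_i$ are regular normals.} Fix a finite $H_0\subset H$ that positively spans $\R^n$. For $v\in H\setminus L$ write $-v_E=\sum\alpha_q q_E$ with $q\in H_0$, with $\alpha_q>0$, and with independent $q_E$. Then $\alpha_q=O(|v_E|)$, and $v+\sum\alpha_q q$ is a circuit sum. By Step 1, all vectors of $H$ close enough to $p_i$ therefore lie in $L$. Replacing the $p_i$ by nearby regular normals, we get another largest positive circuit spanning $L$, to which Step 1 applies as well.

Let $M$ be the orthogonal projection of $K$ to $L$, and let $x_i\in\partial M$ be the projection of a regular point with normal $p_i$. Then $x_i$ is a regular point of $M$ with normal $p_i$. For $x\in M$ put $K_x=\{e\in E:x+e\in K\}$. Fix a convex body $T$ in $E$, and let $\lambda(x)$ be the largest $t\ge0$ such that $K_x$ contains a translate of $tT$. The function $\lambda$ is concave and upper semicontinuous on $M$.

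\smallskip
\emph{Step 3: $\lambda$ attains its minimum at one of the $x_i$.} Say $t=\lambda(x_0)$ is the least of the numbers $\lambda(x_i)$. Choose $a_i\in x_i+E$ with $a_i+tT\subseteq K$, and put $A=\bigcap_i(K-a_i)\supseteq tT$. Every $p_i$ is non-positive on $A$, so $A\subset E$. As $K$ is generating, it is a union of translates of $A$. Hence $\lambda\ge t$ on $M$.

\smallskip
\emph{Step 4: $\lambda$ is constant.} For $e\in E$, the inclusion $x+e+tT\subseteq K$ means that
\begin{equation}
\label{equation:constraints}
q\cdot(x+e)+t\,h_T(q)\le h_K(q)\quad\text{for all unit } q\in H.
\end{equation}
Take $x\in\relint M$, $t=\lambda(x)$, and a suitable $e$. The vectors $q$ giving equality form a compact set disjoint from $L$. The convex hull of their projections $q_E$ contains $0$; otherwise a small change of $e$ would make all the inequalities strict, and $t$ could be increased. So some of these vectors give a circuit sum $\ell_x=\sum\alpha_q q$. Since $T$ has interior points in $E$, the number $\sum\alpha_q h_T(q)$ is positive, and we scale it to $1$. Summing \eqref{equation:constraints} with the weights $\alpha_q$, at $x$ and at another point $x'$, we obtain
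\begin{equation}
\label{equation:supergradient}
\ell_x\cdot(x'-x)\le\lambda(x)-\lambda(x')\quad\text{for all }x'\in M.
\end{equation}

Suppose that $\lambda(x^*)>\lambda(x_0)$ for some $x^*\in M$, and let $x\to x_0$. By Step 3 and semicontinuity, $\lambda(x)\to\lambda(x_0)$. Taking $x'=x^*$ in \eqref{equation:supergradient} shows that $|\ell_x|$ stays away from zero. For every $x'$, the right-hand side of \eqref{equation:supergradient} is at most $\lambda(x)-\lambda(x_0)\to0$. So every limit of $\ell_x/|\ell_x|$ is an outer normal of $M$ at $x_0$, and thus equals $p_0/|p_0|$. Positive multiples of circuit sums are circuit sums, so this contradicts Step 1.

\smallskip
Finally, apply Step 4 with $T=K_x$ for $x\in\relint M$. Any two fibers over $\relint M$ contain translates of each other, so they are translates of each other. Write $K_x=T_0+e(x)$. By the convexity of $K$, the map $e$ is affine. Passing to the closure, we see that $K$ is the image of $M\times T_0$ under the invertible affine map $(x,z)\mapsto x+e(x)+z$.
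\end{proof}

Now let $c(K)=n$. By Theorem \ref{theorem:main}, $K$ is generating. We exclude a positive circuit $v_0,\dots,v_n\in H$ by the argument of \cite{bm2001,bui2025}. Scale the vectors so that $\sum v_i=0$, and define $z_j$ by $v_i\cdot z_j=-1$ for $i\ne j$. Then $v_j\cdot z_j=n$ and $\sum z_j=0$. So $0\in\conv X\subseteq\conv_K X$ for $X=\{\epsilon z_0,\dots,\epsilon z_n\}$ with small $\epsilon$. As in Lemma \ref{lemma:core}, a regular normal close to $v_j$ shows that $0\notin\conv_K(X\setminus\{\epsilon z_j\})$. This would give $c(K)\ge n+1$.

Hence Lemma \ref{lemma:split} applies, and we may take $K=K_1\times K_2$. If $A$ is a non-empty intersection of translates of $K_1$, then $A\times K_2$ is a summand of $K$, and by projection $A$ is a summand of $K_1$. So $K_1$ is generating, and likewise $K_2$.

The converse is (B). The last assertion of the theorem follows, because $n\le c(K)\le n+1$ for generating sets. \qed

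\section{Proof of Theorem \ref{theorem:smooth} about smooth bodies}

A product of bodies of positive dimension is not smooth, so the first assertion follows from Theorem \ref{theorem:product}. Suppose that $K$ is smooth and non-generating, and that $\cout(K)\le n+1$. Then $n\ge3$ and $H=\R^n\setminus\{0\}$.

Take $y,U,u$ from Lemma \ref{lemma:criterion}, and scale $u$ and the vectors of $U$ into the hyperplane $\Pi=\{v:v\cdot y=-1\}$. Then $u$ lies in the full-dimensional simplex $\sigma=\conv U$ of $\Pi$. For $0<t\le1$ consider the closed set $D_t=C_{ty}\cap\Pi$. It contains $U$, while $u\notin D_1$. Interiors of subsets of $\Pi$ are taken in $\Pi$. At a boundary point of $K$ with normal in $\Pi$, the direction $y$ points into $\inte K$, by smoothness. Hence
\begin{equation}
\label{equation:nested}
D_t\subseteq V_{sy}\quad\text{for }0<s<t,\qquad D_t=\bigcap_{0<s<t}D_s.
\end{equation}

\smallskip
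\emph{Step 1: if two non-collinear segments with endpoints in $D_t$ have a common relative interior point $w$, then $w\in D_t$.} Otherwise $w\notin C_{sy}$ for some $s<t$. Let $U_1$ and $U_2$ be the two pairs of endpoints, and choose $U_3\subset U$ as in Lemma \ref{lemma:ray}(ii). These $n+1$ vectors lie in $V_{sy}$, and their core is the ray through $w$. Lemma \ref{lemma:core}(ii) then gives $\cout(K)\ge n+2$.

\smallskip
\emph{Step 2: if $\inte D_t\ne\emptyset$, then $\sigma\subseteq D_t$.} Let $q$ be a non-isolated point of $D_t$, let $d\in\inte D_t$, and let $w=(1-\theta)q+\theta d$ with $0<\theta<1$. Take $q'\in D_t\setminus\{q\}$ close to $q$, and any $w'\in\Pi$ close to $w$ and off the line $qq'$. The points $q+(w'-q)/\theta$ and $q'+(w'-q')/\theta$ are close to $d$, so they lie in $D_t$. By Step 1, $w'\in D_t$, and by closedness $w\in D_t$. Thus the open set $(1-\theta)q+\theta\inte D_t$ lies in $D_t$. It follows that $\inte D_t$ is convex and that its closure contains all non-isolated points of $D_t$.

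It remains to see that the points of $U$ are not isolated. Moving each point of the convex set $\inte K\cap\inte(K-ty)$ in the direction $-y$ until it reaches $\partial K$ gives a continuous map onto $\partial K\cap\inte(K-ty)$. The Gauss map is continuous too. So $V_{ty}\cap\Pi$ is a connected subset of $D_t$, and it contains $U$.

\smallskip
\emph{Step 3.} Let $\tau$ be the supremum of those $t\in(0,1]$ for which $\inte D_t\neq\emptyset$. Note that
\begin{equation}
\label{equation:open}
v\in\Pi,\quad F(K,v)=\{b\},\quad b+ty\in\inte K\quad\Longrightarrow\quad v\in\inte D_t.
\end{equation}
Together with (F1), this gives $\tau>0$. By Step 2 and \eqref{equation:nested}, $\sigma\subseteq D_\tau$. In particular $\tau<1$.

Choose $v\in\inte\sigma$ with $F(K,v)=\{b\}$. Then $b+\tau y\in K$. By \eqref{equation:open} and the choice of $\tau$, this point lies on $\partial K$. Let $v'$ be a normal there. Both $v$ and $v'$ are normals of $A=K\cap(K-\tau y)$ at $b$. For small $\epsilon>0$ we have $v+\epsilon v'\in C_{\tau y}$, so by \eqref{equation:contact} this vector is also a normal of $K$ at $b$. By smoothness, $v'$ is parallel to $v$. Since $v'\cdot y\ge0>v\cdot y$, the two normals are opposite. This is impossible, because $V_{\tau y}\neq\emptyset$ and so $A$ has interior points. \qed

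\section{Proof of Theorem \ref{theorem:dichotomy} about bodies of class $C^2$}

In this section $n\ge 3$, $\partial K$ is of class $C^2$, and $\cout(K)<\infty$. We call a boundary point \emph{elliptic} if the Gauss curvature there is positive. Near such a point the Gauss map is a $C^1$ diffeomorphism. We write $\II_x$ for the non-negative second fundamental form at $x$.

\begin{lemma}
\label{lemma:support}
Let $x$ be an elliptic point with unit normal $u$, let $W$ be the differential of the Gauss map at $x$, and let $0\ne\xi\perp u$. Let $\gamma(t)=x+t\xi+o(t)$ be the boundary point with normal $u+tW\xi$. If $x'\in\partial K$ has a unit normal $u'\perp\xi$ with $u'\ne\pm u$, then
\[
\gamma(t)+x'-x\notin\inte K\quad\text{for all sufficiently small }t>0.
\]
\end{lemma}

\begin{proof}
Put $y=x'-x$, so that $u\cdot y<0$. Let $\zeta\ne0$ be the projection of $u'$ to $u^\perp$, and identify a pair $(s,q)$ with the vector $u+sW\xi+qW\zeta$. For small $(s,q)$, the face with this normal is a single point $x+s\xi+q\zeta+o(|s|+|q|)$. If $(s,q)\in C_y$, then the supporting hyperplane at $x'$ gives $q|\zeta|^2\le o(|s|+|q|)$. Hence for every $\theta>0$ there is $r(\theta)>0$ such that
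\begin{equation}
\label{equation:sector}
(s,q)\notin C_y\quad\text{whenever}\quad 0<s\le r(\theta),\quad\theta s\le q\le s.
\end{equation}

Suppose the lemma fails. Then $(s,0)\in V_y$ for arbitrarily small $s>0$, and for such $s$ we also have $(s,q)\in V_y$ when $q$ is small enough. Fix $m$ and put $\theta_0=1$. Choose successively points $v_j=(s_j,\theta_js_j)\in V_y$, $j=1,\dots,m$, with
\[
s_1>\dots>s_m>0,\qquad 2s_j\le r(\theta_{j-1}/2),\qquad 0<\theta_j<\theta_{j-1}.
\]
Put $s_{m+1}=0$ and $w=(s_1,s_1)$. We take $s_1$ so small that $w\cdot y<0$.

A non-zero vector of the core of $(w;v_1,\dots,v_m)$ is a positive multiple of some $(s,q)$ with $0<s\le s_1$ and $q\le s$. Choose $j$ with $2s_{j+1}<s\le2s_j$. The affine inequality $q\ge\theta_{j-1}(s-s_{j+1})$ holds at $w$ and at every $v_i$ with $i\ne j$, so it holds at our point. Hence $q\ge\theta_{j-1}s/2$, and $(s,q)\notin C_y$ by \eqref{equation:sector}. Lemma \ref{lemma:core}(ii) gives $\cout(K)\ge m+1$ for every $m$, a contradiction.
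\end{proof}

We also need a standard estimate for elliptic systems with constant coefficients.

\begin{lemma}
\label{lemma:loglip}
Let $d\ge2$, and let $S$ be a bounded measurable function on the unit ball of $\R^d$ with values in the symmetric $d\times d$ matrices. Suppose that the distributional derivative $\partial_\eta(\xi\cdot S\xi)$ is bounded whenever $\xi\perp\eta$. Then near the origin $S$ agrees almost everywhere with a function having modulus of continuity $\omega(r)=Cr\log(1/r)$.
\end{lemma}

\begin{proof}
After multiplying by a cutoff function, we may assume that $S$ has compact support. Let $k\ne0$. For every $\xi$ not parallel to $k$ there is $\eta\perp\xi$ with $k\cdot\eta\ne0$. By compactness of the sphere, there are finitely many pairs $\xi_i\perp\eta_i$ such that the map
\[
N\mapsto\bigl((k\cdot\eta_i)(\xi_i\cdot N\xi_i)\bigr)_i
\]
is injective on symmetric matrices for every $k\ne0$. It has a left inverse that is smooth and homogeneous of degree $-1$ in $k$. So the Fourier transform satisfies $\widehat S(k)=\sum_i m_i(k)\widehat{g_i}(k)$, where the functions $g_i=\partial_{\eta_i}(\xi_i\cdot S\xi_i)$ are bounded and the $m_i$ are smooth and homogeneous of degree $-1$.

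Decompose $S=\sum_{j\ge0}S_j$ by a smooth dyadic partition of unity in $k$. The low-frequency part $S_0$ is Lipschitz. For $j\ge1$, the part $S_j$ is a sum of convolutions of the $g_i$ with kernels of $L^1$ norm $O(2^{-j})$, whose gradients have $L^1$ norm $O(1)$. Hence the series converges uniformly, and its sum has modulus of continuity $O\bigl(\sum_j\min(2^{-j},r)\bigr)=O(r\log(1/r))$.
\end{proof}

We now prove the theorem in three steps.

\smallskip
\emph{Step 1: an inequality for curvatures.} Let $x,x',x''\in\partial K$ have normals $u,u',u''$, not necessarily of unit length. Assume that $x$ is elliptic, that $u=u'+u''$, and that $u',u''$ are linearly independent and orthogonal to $\xi\ne0$. We claim that
\begin{equation}
\label{equation:sublinear}
|u|\,\II_x(\xi)\le|u'|\,\II_{x'}(\xi)+|u''|\,\II_{x''}(\xi).
\end{equation}
Put $\delta=\gamma(t)-x=t\xi+o(t)$, with $\gamma$ as in Lemma \ref{lemma:support}. Then $x+\delta\in\partial K$, while $x'+\delta$ and $x''+\delta$ are not in $\inte K$ for small $t>0$. Taylor's formula gives
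\[
-2u\cdot\delta=|u|\,\II_x(\xi)t^2+o(t^2),\qquad -2u'\cdot\delta\le|u'|\,\II_{x'}(\xi)t^2+o(t^2),
\]
and the same inequality for $u''$. Adding the two inequalities proves \eqref{equation:sublinear}.

\smallskip
\emph{Step 2: every boundary point is elliptic.} Suppose not. Put $d=n-1$, and choose coordinates in $\R^d\times\R$ so that $(0,-1)$ is a normal at a non-elliptic point. The lower part of $\partial K$ is the graph of a convex $C^2$ function $f$. Let $R$ be the set of those $a\in\R^d$ for which $(a,-1)$ is a normal at an elliptic point. This set is open. It has full measure by Sard's theorem applied to the $C^1$ map $\nabla f$. For $a\in R$ put $S(a)=D^2f(s)$, where $s$ is the unique solution of $\nabla f(s)=a$. The function $S$ is continuous on $R$ and bounded on bounded subsets of $R$.

Let $a\ne b$ be points of $R$ in the unit ball, and let $\xi\perp a-b$. Apply \eqref{equation:sublinear} to the decomposition $(a,-1)=(b,-1)+(a-b,0)$ and the tangent vector $(\xi,a\cdot\xi)$. Since the curvatures of $K$ are bounded, we get
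\[
\xi\cdot S(a)\xi\le\xi\cdot S(b)\xi+C|a-b|\,|\xi|^2 .
\]
By symmetry in $a,b$ and Fubini's theorem, Lemma \ref{lemma:loglip} applies. So there is a matrix $N$ with $\|S(a)-N\|\le\omega(|a|)$ for all small $a\in R$.

By compactness, $N=D^2f(s_0)$ for some $s_0$ with $\nabla f(s_0)=0$. The face with normal $(0,-1)$ is either a single non-elliptic point or has positive dimension. In both cases it has no elliptic points, so $N\xi=0$ for some unit $\xi$. The function $g(a)=h_K(a,-1)$ is convex and Lipschitz, and on $R$ its Hessian is $S(a)^{-1}$. By the Cauchy--Schwarz inequality,
\[
\partial_\xi^2g(a)=\xi\cdot S(a)^{-1}\xi\ge\frac1{\xi\cdot S(a)\xi}\ge\frac1{\omega(|a|)}
\]
for small $a\in R$. Fix a small $r>0$. Integrating along lines parallel to $\xi$, we find that
\[
\int_0^r\frac{dt}{\omega(|b+t\xi|)}\le2\operatorname{Lip}(g)
\]
for almost all small $b\perp\xi$. Letting $b\to0$ and using Fatou's lemma, we get $\int_0^r dt/\omega(t)<\infty$. This is false for $\omega(t)=Ct\log(1/t)$.

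\smallskip
\emph{Step 3: $K$ is generating.} By Lemma \ref{lemma:criterion}, it suffices to show that every $V_y$ is convex. Let $v_0,v_1\in V_y$ be non-parallel, and put $v_t=(1-t)v_0+tv_1$ for $t\in[0,1]$. By Step 2, the boundary point $x(t)$ with normal $v_t$ is a $C^1$ function of $t$ with non-zero derivative. Since $v_t\cdot y<0$, there is a unique $\rho(t)>0$ with $x(t)+\rho(t)y\in\partial K$. The function $\rho$ is continuous, and $v_t\in V_y$ exactly when $\rho(t)>1$.

Suppose that $\rho_0=\min\rho\le1$, and let $t_0\in(0,1)$ be the last point where the minimum is attained. Put $x=x(t_0)$, $\xi=\dot x(t_0)$ and $x'=x+\rho_0y$. Let $u$ and $u'$ be the unit normals at $x$ and $x'$. The curve $x(t)+\rho_0y$ stays in $K$ and passes through $x'$, so $u'\perp\xi$. We have $u'\ne u$, because $u'\cdot y\ge0>u\cdot y$. We have $u'\ne-u$, because both $u$ and $u'$ are normals at $x$ of the set $K\cap(K-\rho_0y)$, which has interior points. For $t$ slightly greater than $t_0$, the curve $x(t)$ is a reparametrization of the curve $\gamma$ of Lemma \ref{lemma:support}. But $x(t)+\rho_0y\in\inte K$ for all $t>t_0$, which contradicts that lemma. \qed

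\section{A strictly convex non-generating body with a finite Carath\'eodory number}
\label{section:lens}

Let $B$ be the Euclidean unit ball in $\R^n$, $n\ge3$, and let $K=(B-e)\cap(B+e)$ with $0<|e|<1$. This lens is strictly convex.

Put $\widetilde X=X+\{e,-e\}$. Then $K\gdiv X=B\gdiv\widetilde X$, so $p\in\conv_KX$ if and only if both $p+e$ and $p-e$ lie in $\conv_B\widetilde X$. Each of these inclusions requires at most $n+1$ points of $\widetilde X$. Hence $c(K)\le2n+2$.

The set $H$ consists of two opposite circular cones around $\pm e$, and it misses $e^\perp$. Take linearly independent $w,z\in e^\perp$. For large $\lambda$ the pairs
\[
U_1=\{w+\lambda e,\ w-\lambda e\},\qquad U_2=\{w+\lambda e+z,\ w-\lambda e-z\}
\]
lie in $H$ and can be completed by some $U_3\subset H$ as in Lemma \ref{lemma:ray}(ii). By Lemma \ref{lemma:core}(i), $\cout(K)\ge n+1$, so $K$ is not generating.

\end{document}
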